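# A short proof of Yang's intersection formula on Hilbert modular surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Yang's formula for the arithmetic intersection of the diagonal modular curve with a quartic CM cycle. The main observation is that the endomorphisms at an intersection point and the type traces in the reflex field satisfy the same quadratic equations modulo an explicit ideal. The proof uses no Gross–Keating formula, mass formula, local density or Whittaker function, and the prime 2 needs no separate treatment. It also gives an explicit two-to-one map from intersection points to the ideals counted by the formula.

## 1. Introduction

### 1.1. The theorem

Let $D\equiv1\pmod 4$ be prime, let $F=\mathbb Q(\sqrt D)$, and let $K\supset F$ be a non-biquadratic quartic CM field. Fix a CM type. We use one of its embeddings to regard $K$ as a subfield of $\mathbb C$, and write the other as $x\mapsto x'$. Assume Yang's condition:

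$$\mathcal O_K=\mathcal O_F+\mathcal O_F\,\eta,\qquad \eta=\frac{w+\sqrt\Delta}2,\qquad \tilde D=\Delta\Delta'\equiv1 \!\!\pmod 4\ \text{ is squarefree.}\tag{♣}$$

The reflex field $\tilde K$ is generated by the type traces $x+x'$ for $x\in K$. It is a quartic CM field with real quadratic subfield $\tilde F=\mathbb Q(\sqrt{\tilde D})$. Let $\mathfrak d$ be the discriminant of $\tilde K/\tilde F$. Let $\rho(\mathfrak b)$ be the number of integral ideals of $\tilde K$ of relative norm $\mathfrak b$. Put

$$\mathcal I=\Big\{t=\frac{n+\sqrt{\tilde D}}{2D}\in\mathfrak d^{-1}\ :\ n\in\mathbb Z,\ n^2<\tilde D\Big\}.$$

For $t\in\mathcal I$ and a prime $\mathfrak p$ of $\tilde F$, put

$$B_t(\mathfrak p)=\begin{cases}0&\text{if }\mathfrak p\text{ splits in }\tilde K,\\ (\operatorname{ord}_{\mathfrak p}t+1)\,\rho(t\mathfrak d\mathfrak p^{-1})\log \mathrm N\mathfrak p&\text{otherwise.}\end{cases}$$

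Let $\mathcal M$ be the moduli stack over $\mathbb Z$ of abelian surfaces with real multiplication by $\mathcal O_F$ and a Deligne–Pappas $\partial_F^{-1}$-polarization, where $\partial_F$ is the different. The stack $\mathcal{CM}(K)\to\mathcal M$ classifies extensions of the action to $\mathcal O_K$ for which the Rosati involution induces complex conjugation. The divisor $\mathcal T_1$ is the stack $\mathcal E$ of elliptic curves, embedded in $\mathcal M$ by $E\mapsto E\otimes\mathcal O_F$. With $\mathcal Z=\mathcal E\times_{\mathcal M}\mathcal{CM}(K)$, the intersection number is

$$\mathcal T_1.\mathcal{CM}(K)=\sum_p\log p\sum_{\zeta\in\mathcal Z(\bar{\mathbb F}_p)/\cong}\frac{\operatorname{length}\mathcal O^{\rm sh}_{\mathcal Z,\zeta}}{\#\operatorname{Aut}\zeta}.$$

**Theorem** (Yang [Y1, Theorem 1.2]). *Under* (♣),

$$\mathcal T_1.\mathcal{CM}(K)=\frac12\,b_1,\qquad\text{where}\quad b_1=\sum_{t\in\mathcal I}\sum_{\mathfrak p}B_t(\mathfrak p).$$

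*The contributions of each rational prime to the two sides agree.*

### 1.2. Previous proofs

The formula is the case $m=1$ of a conjecture of Bruinier and Yang [BY] on the Hirzebruch–Zagier divisors $\mathcal T_m$. It generalizes the Gross–Zagier formula for singular moduli [GZ].

Yang's proof [Y1] has three parts:

- It obtains the lengths from the Gross–Keating formula [GK].
- It counts the points by representation densities, using [GK] and his own work on 2-adic quadratic forms.
- It matches the result with $b_1$ by a case analysis that separates $D$, the divisors of $\tilde D$, the other odd primes, and several cases at 2.

There are several later approaches. Yang [Y2] treated all $m$ for prime $\tilde D$, again using [GK]. Howard and Yang [HY] identified such intersection numbers, in much greater generality, with Fourier coefficients of derivatives of Eisenstein series. They use deformations of CM abelian surfaces and local Whittaker functions. That approach is extended to orthogonal Shimura varieties in [AGHM].

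Lauter and Viray [LV] proved a formula on the Siegel threefold in terms of ideals in imaginary quadratic orders, using their generalization of [GZ]. It is matched with the Bruinier–Yang formula in [ABLPV], under an additional hypothesis, by Hilbert symbol computations.

### 1.3. What is new

The theorem is Yang's. This paper contributes a simpler proof, in which each of the three parts above becomes a short direct argument.

- One identity, (3) below, determines $\mathfrak d$, matches the two index sets, and determines the splitting in $\tilde K$ of every relevant prime.
- The point count becomes a count of the integers $i$ with $0\le i\le e$.
- The length is computed from the fact that a commutator acts as zero on a line.

Section 6, which is not needed for the theorem, attaches an ideal of $\tilde K$ to each intersection point. I have not seen this construction, or this use of (3), elsewhere.

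Several ideas are borrowed. The description of a point by two endomorphisms is from [Y1], where congruences related to two special values of (3) also appear. The decomposition by $t$ is in the spirit of [HY]. Counting by means of the order generated by two endomorphisms goes back to Gross, Kohnen and Zagier [GKZ]; see also [KR] and [Ri]. The length in §5 is a case of Gross's theorem on canonical liftings [Gr], and crystalline methods are a familiar way to compute such lengths. No result of these papers is assumed.

The proof uses only that $D>1$ is squarefree and $D\equiv1\pmod4$. It therefore also gives the formula for such composite $D$, with $\mathcal T_1$ read as the image of $\mathcal E$.

### 1.4. Standard facts used

Besides basic algebraic number theory and the basic theory of quaternion algebras, we use the following textbook facts. Write $W=W(\bar{\mathbb F}_p)$. A *line* is a direct summand of rank one.

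**(F1)** For an elliptic curve $E$ over a connected base, $\operatorname{End}E$ is torsion-free. If $\bar g$ denotes the dual of $g$, then $\operatorname{tr}g=g+\bar g$ and $\deg g=g\bar g$ are integers [KM, Ch. 2]. Over a field they give the trace and determinant of $g$ on $H^1_{\rm dR}(E)$.

**(F2)** Over an algebraically closed field, $\operatorname{End}E$ is commutative unless $E$ is supersingular in some characteristic $p$. In that case $\operatorname{End}^0E=\operatorname{End}E\otimes\mathbb Q$ is the quaternion algebra ramified exactly at $p$ and $\infty$. Supersingular curves over $\bar{\mathbb F}_p$ exist and are all isogenous. Each has exactly one subgroup scheme of each order $p^h$, the kernel of a power of Frobenius. (Deuring; see [Vo, Ch. 42].)

**(F3)** Let $R$ be an Artin local $W$-algebra with residue field $\bar{\mathbb F}_p$, and let $I\subset R$ be an ideal with $I^2=0$. To an elliptic curve $E$ over $R/I$ is attached a free $R$-module $\mathbb D(E)$ of rank two lifting $H^1_{\rm dR}(E)$, by an additive contravariant functor. Lifts of $E$ to $R$ correspond bijectively to lines in $\mathbb D(E)$ lifting the Hodge line. An endomorphism lifts if and only if it preserves that line. (Grothendieck–Messing [Me, Ch. V].)

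**(F4)** If $E_m$ is a lift of $E/\bar{\mathbb F}_p$ to $W/p^m$, then $H^1_{\rm dR}(E_m)=H^1_{\rm cris}(E/W)/p^m$ functorially [BO, §7]. In particular, all of $\operatorname{End}E$ acts on $H^1_{\rm dR}(E_m)$, extending the action of $\operatorname{End}E_m$.

## 2. An identity in the reflex field

Put $z=\eta\bar\eta$ and $\delta=\eta-\bar\eta$, so that $\delta^2=\Delta=w^2-4z$. Changing the sign of $\sqrt{\tilde D}$ replaces $\mathcal I$ by $-\mathcal I$ and does not change $b_1$. We may therefore take $\sqrt{\tilde D}=-\delta\delta'$.

Let $\omega=(1+\sqrt D)/2$, $\epsilon=(1,\omega)$ and $\epsilon'=(1,\omega')$. Each $v=(X,Y)\in\mathbb Q^2$ is uniquely of the form $r\epsilon+r'\epsilon'$ with $r\in F$. Define the integral quadratic form

$$\nu(v)=(Y-\omega X)(Y-\omega'X)=-D\,rr'.$$

Let $s=s_1X+s_2Y$ be the integral linear form with $s(\epsilon)=w$. Call a quadratic form $f\in\mathbb Z[X,Y]$ *admissible* if $f(\epsilon)=z$. Since $\mathcal O_F=\mathbb Z\oplus\mathbb Z\omega$, there is exactly one admissible form with any given integer coefficient of $Y^2$. So the admissible forms make up one coset of $\mathbb Z\nu$.

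For admissible $f$, put

$$q=s^2-4f=aX^2+2bXY+cY^2,\qquad N=\frac{ac-b^2}4,\qquad n=a+b(\omega+\omega')+c\,\omega\omega'.$$

Here $a,b,c,n$ are integers. So is $N$, because $a\equiv s_1^2$ and $c\equiv s_2^2\pmod 4$, while $b\equiv s_1s_2\pmod2$. In the basis $\epsilon,\epsilon'$ we have

$$q(v)=\Delta r^2+2n\,rr'+\Delta'r'^2.\tag{1}$$

Comparing determinants gives $\tilde D-n^2=4DN$. In particular $N\neq0$, and

$$t:=\frac{n+\sqrt{\tilde D}}{2D}\qquad\text{satisfies}\qquad Dt^2=nt+N.\tag{2}$$

By (1), replacing $f$ by $f+\nu$ replaces $n$ by $n+2D$, and hence $t$ by $t+1$.

Now consider the type trace $\theta_v=r\eta+r'\eta'\in\tilde K$. It satisfies $\theta_v+\bar\theta_v=s(v)$, and by (1),

$$(\theta_v-\bar\theta_v)^2=(r\delta+r'\delta')^2=q(v)-2\big(n+\sqrt{\tilde D}\big)rr'=q(v)+4t\,\nu(v).$$

Its characteristic equation over $\tilde F$ is therefore

$$\boxed{\ \theta_v^2-s(v)\,\theta_v+f(v)=t\,\nu(v)\ }\tag{3}$$

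and has discriminant $q(v)+4t\nu(v)$.

We also record that

$$q+h\nu\not\equiv0\pmod\ell\qquad\text{for every }h\in\mathbb Z\text{ and every prime }\ell.\tag{4}$$

Otherwise evaluation at $\epsilon$ would give $\Delta\in\ell\mathcal O_F$, and so $\ell^2\mid\tilde D$.

Call $(1,0)$, $(0,1)$, $(1,1)$ the *test vectors*. A nonzero binary quadratic form over any field is nonzero at one of them.

**Lemma 1.** *We have $\mathfrak d^{-1}=\mathbb Z+\mathbb Zt$. The ideal $\mathfrak a=t\mathfrak d$ is integral and prime to $\mathfrak d$, and $\mathcal O_{\tilde F}/\mathfrak a\cong\mathbb Z/N\mathbb Z$.*

*Proof.* Write $\mathcal O=\mathcal O_{\tilde F}$. Since $\tilde D$ is squarefree and $n$ is odd, $\mathcal O=\mathbb Z+\mathbb Z\,Dt$. By (2), $t\mathcal O=\mathbb ZN+\mathbb Zt$. Write $t\mathcal O=\mathfrak n\mathfrak e^{-1}$ with $\mathfrak n,\mathfrak e$ coprime integral ideals. Then $\mathfrak e^{-1}=\mathcal O+t\mathcal O=\mathbb Z+\mathbb Zt$, so

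$$\mathcal O/\mathfrak e\cong\mathfrak e^{-1}/\mathcal O\cong\mathbb Z/D\mathbb Z,\qquad \mathcal O/\mathfrak n\cong\mathfrak e^{-1}/t\mathcal O\cong\mathbb Z/N\mathbb Z.$$

It remains to show that $\mathfrak e=\mathfrak d$. Note that $\mathfrak e$ is odd and squarefree. Let $\mathfrak l$ be a prime of $\tilde F$.

Suppose $\mathfrak l\mid\mathfrak e$. For $v=(0,1)$ the discriminant of (3) is $c+4t$, which has order $-1$ at $\mathfrak l$. So $\mathfrak l$ is tamely ramified in $\tilde K$ and divides $\mathfrak d$ exactly once.

Suppose $\mathfrak l\nmid\mathfrak e$. Then $t$ is $\mathfrak l$-integral. If $q+4t\nu$ vanished modulo $\mathfrak l$, its $Y^2$-coefficient would give $4t\equiv-c$. Then $q-c\nu\equiv0$, contrary to (4). So for some test vector, (3) is $\mathfrak l$-integral with unit discriminant, and $\mathfrak l$ is unramified. ∎

By the lemma, the elements of $\mathfrak d^{-1}$ in which $\sqrt{\tilde D}$ has coefficient $1/(2D)$ form the coset $t+\mathbb Z$. Hence:

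> *The map $f\mapsto t$ is a bijection from the admissible forms with $N>0$ onto $\mathcal I$.*

Fix such an $f$. For each prime $\ell$, use (4) to choose a test vector $v_\ell$ with $\ell\nmid q(v_\ell)$. The polynomial

$$P_\ell(T)=T^2-s(v_\ell)T+f(v_\ell)$$

has discriminant $q(v_\ell)$, so it is separable modulo $\ell$. Call $\ell$ *split* if $P_\ell$ is reducible modulo $\ell$, and *inert* otherwise. Put

$$e_\ell=\operatorname{ord}_\ell N,\qquad \Sigma_t=\{\ell\text{ inert}: e_\ell\text{ odd}\},\qquad \kappa_t=\prod_{\ell\text{ split}}(e_\ell+1).$$

**Proposition 2.** *For $t\in\mathcal I$ and a rational prime $p$,*

$$\sum_{\mathfrak p\mid p}B_t(\mathfrak p)=\begin{cases}(e_p+1)\,\kappa_t\log p&\text{if }\Sigma_t=\{p\},\\0&\text{otherwise.}\end{cases}$$

*Proof.* By Lemma 1, $\mathfrak a=\prod_{\ell\mid N}\mathfrak l^{e_\ell}$, with one prime $\mathfrak l$ of norm $\ell$ for each $\ell\mid N$. Moreover $\operatorname{ord}_{\mathfrak l}t=e_\ell>0$. So equation (3) for $v_\ell$ reduces modulo $\mathfrak l$ to the separable equation $P_\ell=0$. Thus $\mathfrak l$ is split or inert in $\tilde K$ according as $\ell$ is split or inert in our sense.

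The function $\rho$ is multiplicative and vanishes on non-integral ideals. For split $\mathfrak l$ and $e\ge0$ we have $\rho(\mathfrak l^e)=e+1$. For inert $\mathfrak l$ the value is $1$ if $e$ is even and $0$ if $e$ is odd. Hence $B_t(\mathfrak p)\ne0$ exactly when $\mathfrak p$ is the only inert prime dividing $\mathfrak a$ to odd order. In that case $\rho(\mathfrak a\mathfrak p^{-1})=\kappa_t$. ∎

## 3. The intersection and a quaternion order

Let $E$ be an elliptic curve over a connected base. The commutant of $\mathcal O_F$ in $\operatorname{End}(E\otimes\mathcal O_F)=\operatorname{End}E\otimes\operatorname{End}_{\mathbb Z}\mathcal O_F$ is $\operatorname{End}E\otimes\mathcal O_F$. The Rosati involution acts on it by $g\otimes x\mapsto\bar g\otimes x$, since multiplication by $x$ is self-adjoint for the trace form.

An object of $\mathcal Z$ is therefore a curve $E$ together with an element $\xi=\alpha+\beta\omega$, the image of $\eta$. Here $\alpha,\beta\in\operatorname{End}E$, and the conditions are $\xi+\bar\xi=w$ and $\xi\bar\xi=z$. By (F1), these conditions say exactly that

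$$\operatorname{tr}(X\alpha+Y\beta)=s(X,Y),\qquad \deg(X\alpha+Y\beta)=f(X,Y)\tag{5}$$

for some admissible $f$. The form $f$ is locally constant on the base. So $\mathcal Z=\bigsqcup_t\mathcal Z_t$, where $\mathcal Z_t$ classifies triples $(E,\alpha,\beta)$ satisfying (5) for the form $f$ corresponding to $t$.

*Remark.* The same description shows that $\mathcal E\to\mathcal M$ is a closed immersion, as stated in §1.1. An isomorphism $E_1\otimes\mathcal O_F\to E_2\otimes\mathcal O_F$ in $\mathcal M$ has the form $\alpha+\beta\omega$, where the semidefinite form $\deg(X\alpha+Y\beta)$ takes the value $1$ at $\epsilon$ and $\epsilon'$. The triangle inequality for $\epsilon-\epsilon'$ gives $D\deg\beta\le4$, so $\beta=0$. Thus the map is fully faithful. It is proper by the valuative criterion, since $E$ has good reduction whenever $E\times E$ does.

Fix an admissible $f$. Let $C$ be the Clifford algebra of $q$ over $\mathbb Q$, generated by $x,y$ with

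$$x^2=a,\qquad y^2=c,\qquad xy+yx=2b.$$

It is a quaternion algebra because $N\ne0$. For $v=(X,Y)\in\mathbb Z^2$ put $\gamma_v=\frac12\big(s(v)+Xx+Yy\big)$, and write $\alpha=\gamma_{(1,0)}$, $\beta=\gamma_{(0,1)}$. The defining relations of $C$ become

$$\gamma_v^2-s(v)\,\gamma_v+f(v)=0,\tag{6}$$

which is (3) with the right side removed. Polarizing (6) gives

$$\gamma_v\gamma_u+\gamma_u\gamma_v\in s(v)\gamma_u+s(u)\gamma_v+\mathbb Z.\tag{7}$$

Hence $S=\mathbb Z[\alpha,\beta]$ is an order in $C$. It has basis $1,\gamma_v,\gamma_u,\gamma_v\gamma_u$ for any basis $v,u$ of $\mathbb Z^2$.

A pair of endomorphisms satisfying (5) satisfies (6), so it defines a ring homomorphism $S\to\operatorname{End}E$. Conversely, any such homomorphism is injective because $C$ is simple. It then satisfies (5), because a non-scalar element satisfies only one monic quadratic equation. Thus:

> *$\mathcal Z_t$ is the stack of elliptic curves with an action of $S$.*

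The commutator $j=\alpha\beta-\beta\alpha=\frac14(xy-yx)$ anticommutes with $x$ and $y$. Also $16j^2=(xy+yx)^2-4ac$. So

$$j\gamma_v=\bar\gamma_vj,\qquad j^2=-N.$$

If $N<0$, then $C$ is indefinite and $\mathcal Z_t$ is empty by (F2). From now on let $N>0$, that is, $t\in\mathcal I$. Then $q$ is definite, and it is negative definite since $q(\epsilon)=\Delta<0$. So $C$ is ramified at $\infty$.

**Lemma 3.** *For a prime $\ell$, let $A_\ell=\mathbb Z_\ell[\gamma_{v_\ell}]\cong\mathbb Z_\ell[T]/(P_\ell)$. Then*

$$S\otimes\mathbb Z_\ell=A_\ell\oplus A_\ell\,j.$$

*The set of finite primes ramified in $C$ is $\Sigma_t$.*

*Proof.* Extend $v=v_\ell$ to a basis $v,u$ of $\mathbb Z^2$, so that $S\otimes\mathbb Z_\ell=A_\ell\oplus A_\ell\gamma_u$. By (7),

$$\pm j=\gamma_v\gamma_u-\gamma_u\gamma_v\in(2\gamma_v-s(v))\,\gamma_u+A_\ell.$$

The element $2\gamma_v-s(v)$ is a unit of $A_\ell$, since its square is $q(v)$. This proves the first claim.

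It follows that $C$ ramifies at $\ell$ exactly when $-N$ is not a norm from $A_\ell[1/\ell]$. This algebra is $\mathbb Q_\ell\times\mathbb Q_\ell$ for split $\ell$, and the unramified quadratic field for inert $\ell$. So the condition is that $\ell$ is inert and $e_\ell$ is odd. ∎

## 4. Counting the points

**Proposition 4.** *The stack $\mathcal Z_t$ has no points in characteristic $0$, and none in characteristic $p$ unless $\Sigma_t=\{p\}$. If $\Sigma_t=\{p\}$, it has exactly $2\kappa_t$ isomorphism classes of $\bar{\mathbb F}_p$-points, each with automorphism group $\{\pm1\}$.*

*Proof.* At a geometric point, $C$ embeds in $\operatorname{End}^0E$. By (F2), $E$ is supersingular and $C\cong\operatorname{End}^0E$. Lemma 3 now gives the first claim. An automorphism of the point is central in $C$, so it is $\pm1$.

Suppose $\Sigma_t=\{p\}$. Fix a supersingular curve $E_0/\bar{\mathbb F}_p$ and an identification $C=\operatorname{End}^0E_0$. For $\ell\ne p$ let $V_\ell$ be the rational Tate module of $E_0$. To a quasi-isogeny $\phi:E\to E_0$ attach

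$$\Lambda_\ell=\phi(T_\ell E)\subset V_\ell\quad(\ell\ne p),\qquad h=\operatorname{ord}_p\deg\phi\in\mathbb Z.$$

Isogenies are classified by their kernels, and by (F2) the subgroup schemes of $p$-power order form a single chain. This has two consequences. First, the pairs $(E,\phi)$ up to isomorphism correspond bijectively to the families $((\Lambda_\ell),h)$ with $\Lambda_\ell=T_\ell E_0$ for almost all $\ell$. Second, for $g\in\operatorname{End}^0E$,

$$g\in\operatorname{End}E\iff g\text{ preserves }T_\ell E\text{ for all }\ell\ne p,\ \text{ and }\operatorname{ord}_p\deg g\ge0.\tag{8}$$

Elements of $S$ have integral degree. So $S$ acts on $E$ through $\phi$ exactly when every $\Lambda_\ell$ is $S$-stable.

By (F2) and the Skolem–Noether theorem, every point of $\mathcal Z_t(\bar{\mathbb F}_p)$ admits an $S$-equivariant $\phi$. It is unique up to the centre $\mathbb Q^\times$ of $C^\times$. Multiplying $\phi$ by a prime $\ell\neq p$ only scales $\Lambda_\ell$, and multiplying it by $p$ only adds $2$ to $h$. The isomorphism classes of points are therefore in bijection with

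$$\mathbb Z/2\mathbb Z\ \times\ \prod_{\ell\ne p}\big(\{S\text{-stable lattices in }V_\ell\}/\ell^{\mathbb Z}\big).\tag{9}$$

By Lemma 3, a lattice is $S$-stable exactly when it is stable under $A_\ell$ and $j$.

*Let $\ell$ be split.* The idempotents of $A_\ell=\mathbb Z_\ell\times\mathbb Z_\ell$ decompose $V_\ell$ into two lines, which $j$ interchanges. Let $u$ span one of them. Up to scaling, the $A_\ell$-stable lattices are

$$\mathbb Z_\ell\,u\oplus\mathbb Z_\ell\,\ell^{-i}ju,\qquad i\in\mathbb Z,$$

with one class for each $i$. Since $j^2=-N$, such a lattice is $j$-stable exactly when $0\le i\le e_\ell$. This gives $e_\ell+1$ classes.

*Let $\ell$ be inert.* Then $V_\ell$ is one-dimensional over the unramified field $A_\ell[1/\ell]$. So up to scaling there is just one $A_\ell$-stable lattice $\Lambda$. The lattice $j\Lambda$ is also $A_\ell$-stable, hence equals $\ell^i\Lambda$, and $j^2=-N$ gives $2i=e_\ell\ge0$. So $\Lambda$ is $j$-stable, and there is one class.

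Thus (9) has $2\kappa_t$ elements. ∎

## 5. The local rings

**Proposition 5.** *Suppose $\Sigma_t=\{p\}$, and write $e_p=2k+1$. At every $\bar{\mathbb F}_p$-point, the strictly henselian local ring of $\mathcal Z_t$ is $W/p^{k+1}$.*

*Proof.* Let $E$ be the curve at the point. The completion $\hat{\mathcal O}$ of the local ring classifies deformations of $E$ with its $S$-action to Artin local $W$-algebras with residue field $\bar{\mathbb F}_p$. It suffices to show that $\hat{\mathcal O}=W/p^{k+1}$.

Every such algebra is reached from $\bar{\mathbb F}_p$ by finitely many thickenings $R\to R/I$ with $I^2=pI=0$. For a deformation over such an $R$,

$$\text{if }g\in\operatorname{End}E\text{ lifts to }R/I,\text{ then }pg\text{ lifts to }R.\tag{10}$$

Indeed, $g$ preserves the line in (F3) modulo $I$, so $pg$ preserves it.

Put $\gamma=\gamma_{v_p}$. By (10), the endomorphisms that lift to a given deformation form a subring of $p$-power index in $\operatorname{End}E$. By Lemma 3, $\mathbb Z[\gamma,j]$ has index prime to $p$ in $S$. So the action of $S$ lifts if and only if $\gamma$ and $j$ lift.

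*Lifting $\gamma$.* The characteristic polynomial $P_p$ of $\gamma$ has two roots in $W$, and they are distinct modulo $p$. So if $\gamma$ lifts to $R/I$, the module $\mathbb D$ in (F3) is the direct sum of two eigenlines, and these are its only $\gamma$-stable lines. The Hodge line is $\gamma$-stable, so it has exactly one $\gamma$-stable lift. By induction, $(E,\gamma)$ has exactly one deformation to every $R$. Hence $\hat{\mathcal O}$ is a quotient of $W$.

Let $E_m$ be the deformation of $(E,\gamma)$ to $W/p^m$. We must show that $j$ lifts to $E_m$ exactly when $m\le k+1$. Since $\deg j=N$, criterion (8) shows that $\pi=p^{-k}j$ is an endomorphism of $E$.

*Lower bound.* Applying (10) $k$ times, we see that $j=p^k\pi$ lifts to $E_{k+1}$.

*Upper bound.* Suppose $j$ lifts to $E_m$, so that all of $S$ lifts. Then $\alpha$ and $\beta$ act by scalars on the Hodge line $L\subset H^1_{\rm dR}(E_m)$. So their commutator $j$ kills $L$. By (F4), $\pi$ also acts on $H^1_{\rm dR}(E_m)$. Therefore $\pi^*j^*=-N/p^k$ kills $L\cong W/p^m$. Since $\operatorname{ord}_p(N/p^k)=k+1$, we get $m\le k+1$. ∎

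**Proof of the Theorem.** By §3, $\mathcal Z=\bigsqcup_{t\in\mathcal I}\mathcal Z_t$. By Propositions 4 and 5, the contribution of $\mathcal Z_t$ at $p$ is zero unless $\Sigma_t=\{p\}$. In that case it is

$$2\kappa_t\cdot\frac12\cdot\frac{e_p+1}2\,\log p.$$

By Proposition 2, the contribution equals $\frac12\sum_{\mathfrak p\mid p}B_t(\mathfrak p)$ in both cases. Summing over $t$ gives the formula at $p$, and summing over $p$ gives the theorem. ∎

**Example.** Let $D=5$ and $\eta^2-(1+\omega)\eta+(2+\omega)=0$, so that $\tilde D=41$ and $s=X+Y$. The only admissible form with $N>0$ is $f=X^2+Y^2$, which has $n=1$ and $N=2$. Here $P_2=T^2-T+1$ for $v_2=(1,0)$, and $S$ is the Hurwitz order. There are two reduced points in characteristic 2, and $\mathcal T_1.\mathcal{CM}(K)=\log2$.

## 6. The ideal attached to an intersection point

The agreement of (3) and (6) also explains why ideals of $\tilde K$ count the points. Let $\Sigma_t=\{p\}$, and let $\mathfrak p$ be the prime factor of $\mathfrak a=t\mathfrak d$ above $p$.

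**Proposition 6.** *The assignment $\gamma_v\mapsto\theta_v$ induces a ring isomorphism*

$$S/jS\ \cong\ \mathcal O_{\tilde K}/\mathfrak a\mathcal O_{\tilde K}.$$

*Thus at each $\zeta\in\mathcal Z_t(\bar{\mathbb F}_p)$, the ring $\mathcal O_{\tilde K}$ acts on the finite group scheme $\ker j\subset E$. Let $\mathfrak A_\zeta$ be its annihilator. Then $\zeta\mapsto\mathfrak p^{-1}\mathfrak A_\zeta$ maps the isomorphism classes of points two-to-one onto the integral ideals of relative norm $t\mathfrak d\mathfrak p^{-1}$.*

*Proof.* The ideal $jS=Sj$ is two-sided. The relations (6) present the ring $S$. By (3), the $\theta_v$ are integral at the primes dividing $\mathfrak a$ and satisfy these relations modulo $\mathfrak a$. This gives a homomorphism, and it kills the commutator $j$. Both quotient rings are killed by $N$. At each $\ell\mid N$, Lemmas 1 and 3 and the separability of $P_\ell$ identify both with $(\mathbb Z/\ell^{e_\ell})[T]/(P_\ell)$, where $T$ corresponds to $\gamma_{v_\ell}$ and to $\theta_{v_\ell}$. So the map is an isomorphism.

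For $\ell\ne p$, the $\ell$-part of $\ker j$ is $j^{-1}\Lambda_\ell/\Lambda_\ell$. We can now read off the factors of $\mathfrak A_\zeta$ at the primes dividing $N$ from §4.

- For split $\ell$, write $\mathfrak l\mathcal O_{\tilde K}=\mathfrak L\bar{\mathfrak L}$, suitably labelled. The $i$-th lattice gives the factor $\mathfrak L^i\bar{\mathfrak L}^{e_\ell-i}$.
- For inert $\ell\ne p$, the factor is $\mathfrak l^{e_\ell/2}\mathcal O_{\tilde K}$.
- The $p$-part of $\ker j$ has order $p^{2k+1}$. By (F2) it is killed by $p^i$ exactly when $i\ge k+1$. So the factor is $\mathfrak p^{k+1}\mathcal O_{\tilde K}$.

Hence $\mathfrak p^{-1}\mathfrak A_\zeta$ runs through all integral ideals of norm $\mathfrak a\mathfrak p^{-1}$. It determines every coordinate of $\zeta$ in (9) except the one in $\mathbb Z/2\mathbb Z$, on which it does not depend. ∎
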